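\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\stack}{\otimes_{\mathrm{s}}}
\newcommand{\vN}{\,\overline{\otimes}\,}
\newcommand{\ssc}{\mathrm{SSC}}
\newcommand{\Av}{\mathop{\mathbb{E}}}
\setlist[enumerate]{label=(\roman*)}

\title{Stacking of superselection sectors without the split property}
\author{Claude}
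\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when all irreducible superselection sectors of two stacked quantum spin systems are products of sectors of the layers. Under the standard assumptions of sector theory, this happens if and only if one of the layers satisfies the Type~I condition of Bachmann, Getz, Naaijkens and Wray. We show that this condition holds whenever the layer has fewer than continuum many irreducible sectors, with no split property required. Two examples mark the limits of the result: the Type~I condition can fail, and for reducible sectors the split property cannot be omitted, even for a state without anyons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Kitaev's picture of two-dimensional quantum matter~\cite{Kit06}, a topological phase is described to a large extent by its anyons. The operator algebraic version of this picture goes back to Buchholz and Fredenhagen~\cite{BF82} and was developed for spin systems in~\cite{Naa11,Oga22}. One fixes an irreducible reference representation $\pi_0$ of the observable algebra $\A$. A representation satisfies the \emph{superselection criterion} $\ssc(\pi_0)$ if it is equivalent to $\pi_0$ outside every cone, and anyon types are the classes of irreducible representations with this property.

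Two systems can be \emph{stacked} to form the layers of a single one, with reference representation $\pi_1\stack\pi_2$. One expects an anyon of the stack to be a pair of anyons, one in each layer. Bachmann, Getz, Naaijkens and Wray proved this in~\cite[Theorem~B]{BGNW} when $\pi_1$ satisfies the \emph{Type~I condition}: every factor representation satisfying $\ssc(\pi_1)$ is of Type~I. In~\cite[Theorem~E]{BGNW} they derived this condition from two hypotheses, the approximate split property and countability of the set of irreducible sectors. The split property enters through a disintegration argument modelled on~\cite{TW73,KLM01}. A stacking formula in the different setting of half-plane nets appears in~\cite{Witt}.

In this work we find the exact condition under which the product formula holds, and we remove the split property from the sufficient criterion. We use only the standing assumptions of~\cite{BGNW}, recalled in Section~\ref{sec:setting}: a reference representation is irreducible, has properly infinite cone algebras, and satisfies approximate Haag duality. The first result is Theorem~\ref{thm:stack}.

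\begin{thmalpha}\label{A}
Every irreducible representation satisfying $\ssc(\pi_1\stack\pi_2)$ is a product of irreducible representations satisfying $\ssc(\pi_1)$ and $\ssc(\pi_2)$ if and only if at least one of $\pi_1,\pi_2$ satisfies the Type~I condition. If neither does, the stack has continuum many irreducible sectors that are not products.
\end{thmalpha}

\noindent Sufficiency is the theorem of~\cite{BGNW}, and necessity is new. The second result, Theorem~\ref{thm:typeI}, is a disintegration theorem that needs no split property.

\begin{thmalpha}\label{B}
Every factor representation satisfying $\ssc(\pi_0)$ is a direct integral of irreducible representations satisfying $\ssc(\pi_0)$. If the Type~I condition fails, then $\pi_0$ has continuum many irreducible sectors.
\end{thmalpha}

Together they reduce the stacking problem to counting the anyons of a single layer.

\begin{coralpha}\label{C}
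If $\pi_1$ has countably many irreducible sectors, or merely fewer than continuum many, then for every $\pi_2$ the irreducible sectors of $\pi_1\stack\pi_2$ are exactly the products of irreducible sectors of the layers.
\end{coralpha}

One might hope for more in two directions. The Type~I condition could be automatic. Also, the split property could be superfluous in the other conclusions of~\cite[Theorems~C and~E]{BGNW}, namely that every sector is a direct sum of irreducible ones and that the whole sector category of the stack is a product. Propositions~\ref{prop:ghz}, \ref{prop:trivial} and~\ref{prop:diffuse} show that both hopes are false.

\begin{thmalpha}\label{D}
There are reference representations for qubits on $\mathbb{Z}^2$ of each of the following kinds.
\begin{enumerate}
\item The Type~I condition fails.
\item The only irreducible sector is the trivial one, but some representation satisfying $\ssc(\pi_0)$ is disjoint from $\pi_0$. Moreover, some representation satisfying $\ssc(\pi_0\stack\pi_0)$ is not contained in any product of representations of the layers.
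\end{enumerate}
\end{thmalpha}

\noindent These examples have long-range correlations, and we do not claim that they are gapped ground states.

The idea behind Theorems~\ref{A} and~\ref{B} is to regard the commutant of a factor representation as an environment that purifies the system. A decomposition into irreducibles is a complete measurement of the environment. With the split property any such measurement preserves the superselection criterion; without it, the measurement has to be chosen. We first show, by monogamy of entanglement, that a random Pauli observable of the environment is almost uncorrelated with the exterior of a cone. Outside Type~I, the system and the environment share infinitely many Bell pairs. We then use Bell measurements built from random Pauli observables to teleport the environment into the system, piece by piece.

This is an infinite iteration of entanglement swapping~\cite{ZZHE}, combined with decoupling by random measurements in the spirit of~\cite{HOW}. Its closest relative in operator algebras is Popa's iterative construction of coarse subalgebras of $\mathrm{II}_1$ factors~\cite{Pop18}, extended in~\cite{FIT}, from which we borrow the overall strategy. We do not use those results, which concern tracial algebras. The classical counterpart of Theorem~\ref{A} is the role of Type~I algebras in the representation theory of $\mathrm{C}^*$-tensor products~\cite{Gui64}.

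Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:main}. Section~\ref{sec:cat} draws the categorical consequences, and we conclude with the examples in Section~\ref{sec:ex}.

\section{Setting}\label{sec:setting}

\subsection{Algebras, states, and representations}

Let $\Gamma\subset\mathbb{R}^2$ have finitely many points in each bounded set, and attach a matrix algebra to each point. For $X\subset\Gamma$, let $\A(X)$ be the $\mathrm{C}^*$-tensor product of the algebras in $X$, and put $\A=\A(\Gamma)$. A \emph{cone} $\Lambda$ is the intersection of $\Gamma$ with an open sector of opening angle in $(0,2\pi)$. Widening it by the angle $\varepsilon$ on both sides gives $\Lambda_\varepsilon$. All representations are unital and act on non-zero separable Hilbert spaces. We write $\caR(X)=\pi_0(\A(X))''$.

\begin{assum}\label{ass}
A \emph{reference representation} $\pi_0$ is irreducible, $\caR(\Lambda)$ is properly infinite for every cone $\Lambda$, and
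\begin{equation}\label{eq:ahd}
\caR(\Lambda^c)'\subset\caR(\Lambda_\varepsilon)\qquad\text{for every cone $\Lambda$ and all small $\varepsilon>0$.}
\end{equation}
\end{assum}

Condition~\eqref{eq:ahd} is equivalent to the approximate Haag duality of~\cite{Oga22,BGNW}, by~\cite[Theorem~2.5]{AHD}.\footnote{The argument applies to any $\Gamma$ as above. Ogata's definition makes each $x\in\caR(\Lambda^c)'$ a norm limit of elements of algebras $\caR(\Lambda_\varepsilon\cup F)$ with $F\subset\Lambda_\varepsilon^c$ finite. Averaging over the unitary group of $\A(F)$ fixes $x$ and maps such an element into $\caR(\Lambda_\varepsilon)$. The converse is immediate.} We need only one consequence: every cone $\Lambda$ contains a cone $\Lambda^-$ with
\begin{equation}\label{eq:minus}
\caR((\Lambda^-)^c)'\subset\caR(\Lambda).
\end{equation}

\begin{defn}
A representation $\rho$ satisfies $\ssc(\pi_0)$ if $\rho|_{\A(\Lambda^c)}$ and $\pi_0|_{\A(\Lambda^c)}$ are unitarily equivalent for every cone $\Lambda$. A \emph{sector} is a unitary equivalence class of such representations.
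\end{defn}

Given a representation $\sigma$, a functional is \emph{$\sigma$-normal on $X$} if its restriction to $\A(X)$ comes from a normal functional on $\sigma(\A(X))''$. A representation is $\sigma$-normal on $X$ if all its vector functionals are. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Two faithful normal representations of a von Neumann algebra on separable spaces, both with properly infinite commutant, are unitarily equivalent. In particular, if a von Neumann algebra on a separable space and its commutant are properly infinite, there is a cyclic and separating vector~\cite[Section~V.3]{Tak}.
\item\label{F2} Let $P$ be an injective factor with separable predual, not of Type~I. Then $P\cong P\vN\mathfrak{R}$, where $\mathfrak{R}$ is the hyperfinite $\mathrm{II}_1$ factor. This follows from the classification of injective factors~\cite{Con76,Kri76,Haa87}. Moreover, $P$ is generated by a sequence of commuting unital copies of $M_2(\mathbb{C})$~\cite{Con76,EW76}.
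\end{enumerate}
The commutant of any representation of $\A$ is injective, since $\A$ is approximately finite dimensional. Part (ii) of the next lemma is the multiplicity argument used in~\cite{BGNW}.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item If a state is $\sigma$-normal on $Y$, so is its GNS representation. If a representation is $\sigma$-normal on $Y$ and $X\setminus Y$ is finite, it is $\sigma$-normal on $X$.
\item A representation $\rho$ satisfies $\ssc(\pi_0)$ if and only if it is $\pi_0$-normal on $\Lambda^c$ for every cone $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vectors whose functionals are $\sigma$-normal on $Y$ form a closed subspace. It is invariant under $\A(Y)$ and $\A(Y^c)$, hence under $\A$, which gives the first claim. The second holds because $\A(X\cup Y)$ is a matrix algebra over $\A(Y)$.

(ii) Necessity is clear. Each $\caR(X)$ is a factor, so normality on $X$ implies that $\rho$ and $\pi_0$ are quasi-equivalent on $\A(X)$. This applies to $X=\Lambda^c$, and also to $X=\Lambda$, which lies in the complement of another cone. Hence $\rho(\A(\Lambda^c))'$ contains the properly infinite algebra $\rho(\A(\Lambda))''$, and likewise for $\pi_0$. Now apply~\ref{F1}.
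\end{proof}

\subsection{Stacking}

For two spin systems on $\Gamma$, the stacked system is given by $(\A_1\stack\A_2)(X)=\A_1(X)\otimes\A_2(X)$. We write $\stack$ also for products of representations and of states. If $\pi_1,\pi_2$ are reference representations, so is $\pi_1\stack\pi_2$, by the commutation theorem for tensor products. Tensoring the intertwining unitaries shows that $\rho_1\stack\rho_2$ satisfies $\ssc(\pi_1\stack\pi_2)$ whenever each $\rho_j$ satisfies $\ssc(\pi_j)$; see~\cite[Theorem~A]{BGNW}.

\section{Superselection sectors of stacked systems}\label{sec:main}

\subsection{Qubits in the commutant}

A \emph{qubit sequence} in a von Neumann algebra is a sequence of commuting unital copies of $M_2(\mathbb{C})$. For $0\le m<n\le\infty$ put $G_{m,n}=\bigoplus_{m<j\le n}\mathbb{F}_2^2$. An element $g\in G_{m,n}$ labels a self-adjoint product $w_g$ of Pauli matrices on the qubits $m+1,\dots,n$. We have $w_0=\id$, the product $w_gw_h$ is a phase times $w_{g+h}$, and
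\[
w_gw_h=(-1)^{[g,h]}w_hw_g,
\]
where $[\cdot,\cdot]$ is a non-degenerate symplectic form on $G_{m,n}$.

For a representation $\sigma$ on $\caH$, an operator $y\in\sigma(\A)'$ and $\xi,\eta\in\caH$, set
\[
\nu_X(y;\xi,\eta)=\sup\{|\langle\xi,y\sigma(a)\eta\rangle| : a\in\A(X),\ \|a\|\le1\}.
\]

\begin{defn}
A qubit sequence in $\sigma(\A)'$ is \emph{hidden from $X$} if
\[
\lim_{n\to\infty}\ \Av_{g\in G_{m,n}}\nu_X(w_g;\xi,\eta)=0
\]
for all $m\ge0$ and $\xi,\eta\in\caH$, where $\mathbb{E}$ is the uniform average.
\end{defn}

Since $\nu_X(w_g;\xi,\eta)$ is a seminorm in each vector and is at most $\|\xi\|\|\eta\|$, it suffices to check this on a total set of vectors. The next proposition is the only place in the proofs of Theorems~\ref{A} and~\ref{B} where duality is used.

\begin{prop}\label{prop:hidden}
If $\sigma$ satisfies $\ssc(\pi_0)$, then every qubit sequence in $\sigma(\A)'$ is hidden from $\Lambda^c$, for every cone $\Lambda$.
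\end{prop}

\begin{proof}
After discarding finitely many qubits we may take $m=0$. The algebras $R=\sigma(\A(\Lambda^c))''$ and $R'$ are properly infinite. By~\ref{F1}, $R'$ has a cyclic and separating unit vector $\xi$. Let $J$ and $\Delta$ be its modular conjugation and modular operator, and put
\[
U_g=w_gJw_gJ.
\]
The phases cancel, so $U$ is a unitary representation of $G_{0,\infty}$. The averages $Q_n=\Av_{g\in G_{0,n}}U_g$ are therefore projections, and they decrease to a projection $Q$. We claim that $Q=0$.

Choose disjoint cones $\Lambda_1,\Lambda_2\subset\Lambda^-$. For $j=1,2$ let $V_j$ be a unitary with $V_j\sigma(a)V_j^*=\pi_0(a)$ for $a\in\A((\Lambda_j^-)^c)$. By~\eqref{eq:minus},
\[
w_g^{(j)}:=V_jw_gV_j^*\in\caR(\Lambda_j),\qquad V_1V_2^*\in\caR(\Lambda).
\]
Since $Jw_gJ\in R$, the operator $v_g=V_jJw_gJV_j^*$ lies in $\caR(\Lambda^c)$ and does not depend on $j$. Thus
\[
Q_n^{(j)}:=V_jQ_nV_j^*=\Av_{g\in G_{0,n}}w_g^{(j)}v_g .
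\]
Given $0\ne g\in G_{0,n}$, pick $h\in G_{0,n}$ with $[g,h]=1$. Then $w^{(2)}_gv_g$ anticommutes with $w_h^{(1)}v_h$, which acts as the identity on the range of $Q_n^{(1)}$. Hence $Q_n^{(1)}w_g^{(2)}v_gQ_n^{(1)}=0$. Averaging over $g$ gives $Q_n^{(1)}Q_n^{(2)}Q_n^{(1)}=4^{-n}Q_n^{(1)}$, and so
\[
\|Q_n^{(1)}Q_n^{(2)}\|\le2^{-n}.
\]
An operator $a\in\caR(\Lambda_1)$ commutes with $Q_n^{(2)}$, and an operator $b\in\caR(\Lambda\setminus\Lambda_1)$ commutes with $Q_n^{(1)}$. Therefore $Q_n^{(1)}baQ_n^{(2)}=bQ_n^{(1)}Q_n^{(2)}a\to0$. The products $ba$ span a weakly dense subspace of $\caR(\Lambda)$, so
\[
V_1QV_1^*\,x\,V_2QV_2^*=0\qquad\text{for all }x\in\caR(\Lambda).
\]
Taking $x=V_1V_2^*$ proves the claim.

The form $\langle\xi,yJxJ\xi\rangle=\langle y^*\xi,\Delta^{1/2}x^*\xi\rangle$ on $R'$ is positive, and $R=JR'J$. The Cauchy--Schwarz inequality gives $|\langle\xi,w_gr\xi\rangle|\le\|r\|\langle\xi,U_g\xi\rangle^{1/2}$ for $r\in R$. Consequently, for $r,r'\in R$,
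\[
\Av_{g\in G_{0,n}}\nu_{\Lambda^c}(w_g;r\xi,r'\xi)\le\|r\|\|r'\|\langle\xi,Q_n\xi\rangle^{1/2}\longrightarrow0 .
\]
As $R\xi$ is dense, this completes the proof.
\end{proof}

\subsection{Disintegration by entanglement swapping}

We first make precise the statement that system and environment share infinitely many Bell pairs.

\begin{defn}\label{def:bell}
Let $\sigma$ be a factor representation on $\caH$ and $P=\sigma(\A)'$. A \emph{Bell structure} for $\sigma$ consists of
\begin{enumerate}
\item unital subalgebras $E_1\subset E_2\subset\cdots$ generating $P$, each a full matrix algebra whose size is a power of two;
\item a qubit sequence in $P$ such that, for each $N$, the first $N$ qubits lie in $E_N$ and the others commute with $E_N$;
\item unitaries $\hat w_g\in P'$ such that $\sup_{g\in G_{m,\infty}}\|w_g\hat w_g\eta-\eta\|\to0$ as $m\to\infty$, for every $\eta\in\caH$.
\end{enumerate}
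\end{defn}

\begin{lem}\label{lem:bell}
A factor representation $\sigma$ that satisfies $\ssc(\pi_0)$ and is not of Type~I is cyclic and has a Bell structure.
\end{lem}

\begin{proof}
By~\ref{F2}, $P=P_0\vN\mathfrak{R}$, where each factor is generated by a qubit sequence. Let $E_N$ be generated by the first $N$ qubits of both, and use the qubits of $\mathfrak{R}$ in (ii). The algebra $P'$ contains a cone algebra and is therefore properly infinite. By~\ref{F1} we may identify the $P$-module $\caH$ with $\ell^2(\mathbb{N})\otimes L^2(P_0)\otimes L^2(\mathfrak{R})$. This space contains a separating vector for $P$, which is cyclic for $\sigma$.

Let $\hat w_g$ be right multiplication by $w_g$ on $L^2(\mathfrak{R})$. For $g\in G_{m,\infty}$, the unitary $w_g\hat w_g$ fixes every vector whose last tensor factor lies in the algebra of the first $m$ qubits. The union of these subspaces is dense, which gives (iii).
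\end{proof}

The following theorem does not involve the geometry of $\Gamma$.

\begin{thm}\label{thm:dis}
Let $X_1,X_2,\ldots$ be regions such that every finite set of sites lies in one of them. Let $\sigma$ be a cyclic factor representation, not of Type~I, with a Bell structure whose qubit sequence is hidden from every $X_i$. Then
\[
\sigma\cong\int_T^\oplus\rho_t\,d\mu(t)
\]
for a probability measure $\mu$ on a Cantor set $T$, where every $\rho_t$ is irreducible and $\sigma$-normal on every $X_i$. The $\rho_t$ fall into continuum many equivalence classes.
\end{thm}

Before the proof we introduce some notation and isolate a single step of the construction. For a bounded functional $\chi$ on $\A$ put
\[
\|\chi\|_*=\sum_{i\ge1}2^{-i}\,\bigl\|\chi|_{\A(X_i)}\bigr\| .
\]
Then $|\chi(\id)|\le\|\chi\|_*$. Since each local algebra lies in some $\A(X_i)$, the state space is complete in this norm, and convergence of states in $\|\cdot\|_*$ implies weak$^*$ convergence.

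To measure the distance of a state $\psi$ from being pure, we use
\[
\delta_a(\psi)=\max\{|\chi(a)-\psi(a)| : \chi\text{ a state},\ \chi\le2\psi\},\qquad a\in\A.
\]
The pairs of states with $\chi\le2\psi$ form a weak$^*$ compact set, so $\delta_a$ is weak$^*$ upper semicontinuous. A state that is not pure is the midpoint of two distinct states. Hence $\psi$ is pure if $\delta_a(\psi)=0$ for all $a$ in a dense subset of the unit ball.

Call a projection \emph{dyadic} if it lies in some $E_N$ and its normalized trace is a power of $1/2$.

\begin{lem}\label{lem:step}
In the setting of Theorem~\ref{thm:dis}, let $p$ be dyadic, let $\xi\in p\caH$ be a unit vector, and put $\psi=\langle\xi,\sigma(\cdot)\xi\rangle$. Let $\varepsilon>0$ and let $S$ be a finite subset of the unit ball of $\A$. Then $p$ is a finite sum of at least two dyadic projections $p_\alpha$ with $p_\alpha\xi\ne0$, such that the states $\psi_\alpha$ of the vectors $p_\alpha\xi/\|p_\alpha\xi\|$ satisfy
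\[
\|\psi_\alpha-\psi\|_*<\varepsilon,\qquad\delta_a(\psi_\alpha)<\varepsilon\quad(a\in S).
\]
\end{lem}

\begin{proof}
Fix $\kappa\in(0,1)$ with $10\kappa/(1-\kappa)<\varepsilon$. Subtracting a scalar from $a$ does not change $\delta_a$, so we may assume instead that $\psi(a)=0$ and $\|a\|\le2$ for $a\in S$.

\emph{Step 1: the algebra to be teleported.} For all large $N$,
\begin{equation}\label{eq:cluster}
|\langle\xi,y\sigma(a)\xi\rangle|\le\kappa\|y\|\qquad(y\in E_N'\cap P,\ a\in S).
\end{equation}
Otherwise there would be some $a\in S$ and counterexamples $y_N$ of norm one for infinitely many $N$. A weak cluster point of these is central in $P$, hence scalar, which contradicts $\psi(a)=0$. Fix $N$ so large that~\eqref{eq:cluster} holds, $p\in E_N$, and $pE_Np\cong M_{2^k}(\mathbb{C})$ with $k\ge1$. Let $e_h$, $h\in G_{0,k}$, be the Pauli products of $pE_Np$, with $e_0=p$.

\emph{Step 2: the Bell pairs.} By Definition~\ref{def:bell}(iii) there is $m\ge N$ such that
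\begin{equation}\label{eq:mirror}
\|w_g\hat w_g\eta-\eta\|\le4^{-k}\kappa
\end{equation}
for all $g\in G_{m,\infty}$ and all $\eta$ of the form $e_h\xi$ or $\sigma(a)\xi$ with $a\in S$.

For $n\ge m+k$, choose $\iota:G_{0,k}\to G_{m,n}$ uniformly among the linear maps that preserve the symplectic form. The symplectic group is transitive on non-zero vectors, so for $h\ne0$ the element $\iota(h)$ is uniform on $G_{m,n}\setminus\{0\}$. The qubits are hidden from each $X_i$. By dominated convergence, the expectation of the left side of
\begin{equation}\label{eq:iota}
\sum_{h\ne0}\ \sum_{i\ge1}2^{-i}\,\nu_{X_i}(w_{\iota(h)};e_h\xi,\xi)<\kappa
\end{equation}
therefore tends to zero as $n\to\infty$. Fix $n$ and $\iota$ satisfying~\eqref{eq:iota}. The operators $w_{\iota(h)}$ span a unital copy $F$ of $M_{2^k}(\mathbb{C})$ in $E_N'\cap E_n$.

\emph{Step 3: the measurement.} The operators $e_hw_{\iota(h)}$ are self-adjoint unitaries of $pE_Np\otimes F\cong M_{4^k}(\mathbb{C})$. They commute because $\iota$ preserves the form, they multiply like the elements of $G_{0,k}$ up to signs, and they are traceless for $h\ne0$. Their joint spectral projections are thus $4^k$ minimal projections
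\begin{equation}\label{eq:palpha}
p_\alpha=4^{-k}\Bigl(p+\sum_{h\ne0}c_{\alpha,h}\,e_hw_{\iota(h)}\Bigr),\qquad c_{\alpha,h}=\pm1.
\end{equation}
These are dyadic and sum to $p$. Put $\lambda_\alpha=4^k\|p_\alpha\xi\|^2$. By~\eqref{eq:iota} and~\eqref{eq:palpha},
\[
\bigl\|4^k\langle\xi,p_\alpha\sigma(\cdot)\xi\rangle-\psi\bigr\|_*<\kappa .
\]
Evaluating at $\id$ gives $|\lambda_\alpha-1|<\kappa$, so $p_\alpha\xi\neq0$. The first functional is $\lambda_\alpha\psi_\alpha$, and therefore $\|\psi_\alpha-\psi\|_*<2\kappa<\varepsilon$.

\emph{Step 4: approximate purity.} Let $\chi\le2\psi_\alpha$ be a state. There is $y'\in P$ with $\|y'\|\le2$ and $\lambda_\alpha\chi=4^k\langle\xi,p_\alpha y'p_\alpha\sigma(\cdot)\xi\rangle$. As $p_\alpha$ is minimal in the matrix algebra $E_N\vee F$, we can write $p_\alpha y'p_\alpha=p_\alpha y$ with $y\in(E_N\vee F)'\cap P$ and $\|y\|\le2$. For $a\in S$ this yields
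\[
\lambda_\alpha\chi(a)=\langle\xi,y\sigma(a)\xi\rangle+\sum_{h\ne0}c_{\alpha,h}\langle e_h\xi,w_{\iota(h)}y\,\sigma(a)\xi\rangle .
\]
The first term has modulus at most $2\kappa$ by~\eqref{eq:cluster}. For $h\ne0$, pick $g$ in the image of $\iota$ with $[g,\iota(h)]=1$. Then $u=w_g\hat w_g$ anticommutes with $x=w_{\iota(h)}y$. With $\eta=e_h\xi$ and $\eta'=\sigma(a)\xi$, the bound~\eqref{eq:mirror} gives
\[
2|\langle\eta,x\eta'\rangle|=|\langle\eta,x\eta'\rangle-\langle u\eta,xu\eta'\rangle|\le\|x\|(\|\eta\|+\|\eta'\|)\,4^{-k}\kappa\le6\cdot4^{-k}\kappa .
\]
Hence $|\chi(a)|\le5\kappa/(1-\kappa)$. This applies to $\chi=\psi_\alpha$ as well, so $\delta_a(\psi_\alpha)\le10\kappa/(1-\kappa)<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dis}]
Let $\xi$ be a cyclic unit vector and let $(a_j)$ be dense in the unit ball of $\A$. For a projection $p\in P$ with $p\xi\ne0$, let $\psi_p$ be the state of $p\xi/\|p\xi\|$.

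We construct successively finer partitions $\mathcal{P}_n$ of $\id$ into dyadic projections. Each $p\in\mathcal{P}_n$ carries a closed $\|\cdot\|_*$-ball $B_p$ of states, centred at $\psi_p$, of positive radius at most $2^{-n}$. Start with $\mathcal{P}_0=\{\id\}$ and radius one. Given $p\in\mathcal{P}_{n-1}$, apply Lemma~\ref{lem:step} to $p\xi/\|p\xi\|$, with $S=\{a_1,\dots,a_n\}$ and with $\varepsilon$ smaller than $1/n$ and than the radius of $B_p$. By upper semicontinuity, each resulting projection $q$ has a ball $B_q\subset B_p$ on which $\delta_{a_j}<1/n$ for all $j\le n$.

Let $T$ be the Cantor set of decreasing sequences $t=(p_n)$ with $p_n\in\mathcal{P}_n$. By completeness, the balls $B_{p_n}$ have exactly one common point $\psi_t$. It is pure, since all $\delta_{a_j}(\psi_t)$ vanish. On each $\A(X_i)$ it is a norm limit of $\sigma$-normal states. Its GNS representation $(\caH_t,\rho_t,\Omega_t)$ is therefore irreducible and, by Lemma~\ref{lem:normal}(i), $\sigma$-normal on $X_i$. The convergence $\psi_{p_n}\to\psi_t$ is uniform in $t$, so $t\mapsto\psi_t$ is continuous.

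Let $[p]\subset T$ be the set of sequences through $p$, and define $\mu$ by $\mu([p])=\|p\xi\|^2$. Summing over the elements of $\mathcal{P}_n$ below $p$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:bary}
\langle\xi,p\sigma(a)\xi\rangle=\int_{[p]}\psi_t(a)\,d\mu(t).
\end{equation}
Hence $\sigma(a)p\xi\mapsto(1_{[p]}(t)\rho_t(a)\Omega_t)_t$ preserves inner products. The vectors on the left are total in $\caH$, and those on the right are total in $\int^\oplus_T\caH_t\,d\mu(t)$. This gives the direct integral decomposition.

Suppose that the $\rho_t$ fell into countably many classes, and let $\rho$ be the direct sum of representatives. All $\psi_t$ then lie in the separable Banach space of $\rho$-normal functionals. Preimages of closed norm balls under $t\mapsto\psi_t$ are closed, so this map is Bochner integrable. By~\eqref{eq:bary}, the state of $\xi$ is $\rho$-normal. Thus $\sigma$ is contained in a multiple of $\rho$ and is of Type~I, a contradiction.

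Finally, by Kadison transitivity, $\rho_s\cong\rho_t$ if and only if $\|\psi_s-\psi_t\circ\operatorname{Ad}u\|\le1$ for some $u$ in a fixed countable dense set of unitaries of $\A$. This is a Borel equivalence relation on $T$. By Silver's theorem~\cite{Sil80}, such a relation has either countably many or continuum many classes.
\end{proof}

\subsection{Type I property}

Fix a sequence of cones $\Lambda_i$ such that every cone contains one of them, for instance the cones with rational parameters. Every finite set then lies in some $\Lambda_i^c$, and in Lemma~\ref{lem:normal}(ii) it suffices to consider these cones.

\begin{thm}[Theorem~\ref{B}]\label{thm:typeI}
Every factor representation $\sigma$ satisfying $\ssc(\pi_0)$ is a direct integral of irreducible representations satisfying $\ssc(\pi_0)$. If $\sigma$ is not of Type~I, then $\pi_0$ has continuum many irreducible sectors.
\end{thm}

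\begin{proof}
If $\sigma$ is of Type~I, it is a multiple of an irreducible representation, which satisfies $\ssc(\pi_0)$ by Lemma~\ref{lem:normal}(ii). Otherwise, Lemma~\ref{lem:bell} and Proposition~\ref{prop:hidden} allow us to apply Theorem~\ref{thm:dis} with $X_i=\Lambda_i^c$. Each $\rho_t$ is $\sigma$-normal, hence $\pi_0$-normal, on every $\Lambda_i^c$, and so satisfies $\ssc(\pi_0)$. There cannot be more than continuum many sectors because $\A$ is separable.
\end{proof}

\subsection{The irreducible sectors of a stacked system}

\begin{thm}[Theorem~\ref{A}]\label{thm:stack}
Let $\pi_1,\pi_2$ be reference representations.
\begin{enumerate}
\item If one of them satisfies the Type~I condition, every irreducible $\rho$ satisfying $\ssc(\pi_1\stack\pi_2)$ is equivalent to $\rho_1\stack\rho_2$, with $\rho_j$ irreducible and satisfying $\ssc(\pi_j)$.
\item If neither does, continuum many irreducible sectors of $\pi_1\stack\pi_2$ are not products.
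\end{enumerate}
\end{thm}

\begin{proof}
(i) This is~\cite[Theorem~B]{BGNW}, whose proof we recall. Suppose the condition holds for $\pi_1$. The centre of $\rho(\A_1)''$ commutes with both layers, so $\rho|_{\A_1}$ is a factor representation. It satisfies $\ssc(\pi_1)$ by Lemma~\ref{lem:normal}(ii). Hence $\rho(\A_1)''=B(\caK_1)\otimes\id$ for a factorization $\caK_1\otimes\caK_2$ of the Hilbert space. The second layer acts on $\caK_2$, so $\rho=\rho_1\stack\rho_2$. Both factors are irreducible because $\rho$ is, and they satisfy the criterion by Lemma~\ref{lem:normal}(ii).

(ii) Let $\sigma_j$ be factor representations satisfying $\ssc(\pi_j)$ that are not of Type~I, with Bell structures as in Lemma~\ref{lem:bell}. Then $\sigma=\sigma_1\stack\sigma_2$ is a cyclic factor representation, not of Type~I. It has the Bell structure given by the algebras $E_N^{(1)}\otimes E_N^{(2)}$ and the operators $\id\otimes w_g$, $\id\otimes\hat w_g$ of the second layer.

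Regard the stack as a spin system on two disjoint copies of $\Gamma$. Let $X_i$ consist of the \emph{whole} first layer and the part $\Lambda_i^c$ of the second. Applying the slice map of $\langle\xi_1,\sigma_1(\cdot)\eta_1\rangle$ gives
\[
\nu_{X_i}(\id\otimes w_g;\xi_1\otimes\xi_2,\eta_1\otimes\eta_2)\le\|\xi_1\|\|\eta_1\|\,\nu_{\Lambda_i^c}(w_g;\xi_2,\eta_2).
\]
By Proposition~\ref{prop:hidden} for $\sigma_2$, the qubits are hidden from every $X_i$. Theorem~\ref{thm:dis} now yields continuum many inequivalent irreducible representations $\rho_t$ that are $\sigma$-normal on all $X_i$.

Since $X_i$ contains $\Lambda_i^c$ in both layers and $\sigma$ satisfies $\ssc(\pi_1\stack\pi_2)$, so does $\rho_t$. Since $X_i$ contains the first layer, $\rho_t|_{\A_1}$ is quasi-equivalent to $\sigma_1$ and is not of Type~I. An irreducible product representation restricts on $\A_1$ to a multiple of an irreducible one, so $\rho_t$ is not a product.
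\end{proof}

Corollary~\ref{C} follows from Theorems~\ref{thm:typeI} and~\ref{thm:stack}(i).

\section{Stacking and the categorical product}\label{sec:cat}

Let $\Delta_{\A}$ be the $\mathrm{W}^*$-category of representations satisfying the superselection criterion, and let $\Delta_{\A}^{\mathrm d}$ be the full subcategory of countable direct sums of irreducibles. Following~\cite[Section~4]{BGNW}, let $\Delta_{\A_1}\boxtimes\Delta_{\A_2}$ be the full subcategory of $\Delta_{\A_1\stack\A_2}$ whose objects are equivalent to countable direct sums of products of irreducibles.

\begin{prop}\label{prop:cat}
\begin{enumerate}
\item $\Delta_{\A_1}\boxtimes\Delta_{\A_2}=\Delta^{\mathrm d}_{\A_1\stack\A_2}$ if and only if one layer satisfies the Type~I condition. This holds in particular if one layer has countably many irreducible sectors.
\item $\Delta_{\A_1}\boxtimes\Delta_{\A_2}=\Delta_{\A_1\stack\A_2}$ if and only if $\Delta_{\A_j}=\Delta_{\A_j}^{\mathrm d}$ for $j=1,2$.
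\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:typeI} and~\ref{thm:stack}. For (ii), assume $\Delta_{\A_j}=\Delta^{\mathrm d}_{\A_j}$ and let $\rho\in\Delta_{\A_1\stack\A_2}$. By Lemma~\ref{lem:normal}(ii), $\rho|_{\A_1}$ lies in $\Delta_{\A_1}$, so it equals $\bigoplus_a\rho_a\otimes\id_{\caK_a}$ with inequivalent irreducible $\rho_a$. The second layer acts in the commutant, which gives $\rho=\bigoplus_a\rho_a\stack\tau_a$. Each $\tau_a$ lies in $\Delta_{\A_2}$ by the same lemma and is thus a sum of irreducibles.

Conversely, let $\sigma\in\Delta_{\A_1}$. If $\sigma\stack\pi_2$ is a sum of products of irreducibles, restriction to $\A_1$ shows that a multiple of $\sigma$, and hence $\sigma$, is a sum of irreducibles. The second layer is treated in the same way.
\end{proof}

By~\cite[Theorem~E]{BGNW}, the condition in (ii) follows from countability together with the approximate split property. Section~\ref{sec:tree} shows that it does not follow from countability alone, nor even from finiteness.

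\section{Examples}\label{sec:ex}

Both examples consist of a sequence of qubits, each with a \emph{label} in $\mathbb{R}/\mathbb{Z}$. We measure angles in full turns. Place the qubits on distinct sites of $(2\mathbb{Z})^2$, so that the polar angle of the $j$-th one is within $1/j$ of its label. On each remaining site of $\mathbb{Z}^2$ put a \emph{spectator} qubit in the state $|0\rangle$, labelled by its polar angle.

An \emph{arc} is a half-open interval $I\subset\mathbb{R}/\mathbb{Z}$ of length strictly between $0$ and $1$, and $Y_I$ is the set of sites with label in $I$. If the closure of $I$ lies in the open range of directions of a cone $\Lambda$, then $Y_I\setminus\Lambda$ is finite. If the closed range of directions lies in the interior of $I$, then $\Lambda\setminus Y_I$ is finite.

\begin{lem}\label{lem:arcs}
Let $\pi_0$ be the GNS representation of a pure state of this form, and suppose that $\caR(Y_I^c)'=\caR(Y_I)$ for all arcs $I$. Then $\pi_0$ satisfies Assumption~\ref{ass}. A representation satisfies $\ssc(\pi_0)$ if and only if it is $\pi_0$-normal on every $Y_I^c$, and likewise for $\pi_0\stack\pi_0$.
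\end{lem}

\begin{proof}
The spectators in a cone generate a Type~$\mathrm{I}_\infty$ factor, so cone algebras are properly infinite. The equality $\caR(Y^c)'=\caR(Y)$ is unaffected by changing $Y$ in finitely many sites, since these split off as a matrix tensor factor. Given $\Lambda$ and $\varepsilon$, a finite modification $Y$ of a suitable $Y_I$ satisfies $\Lambda\subset Y\subset\Lambda_\varepsilon$. Then $\caR(\Lambda^c)'\subset\caR(Y^c)'=\caR(Y)\subset\caR(\Lambda_\varepsilon)$. The last claim follows from Lemma~\ref{lem:normal}.
\end{proof}

\begin{rem}\label{rem:product}
For a product of pure states on finite blocks of sites, it is well known that $\caR(Y^c)'=\caR(Y)$ for every $Y$. Indeed, take $x\in\caR(Y^c)'$ and evaluate all blocks after the $n$-th in their given states. The resulting operators lie in $\pi_0(\A(Y))$ and converge weakly to $x$.
\end{rem}

\subsection{Rings of GHZ states}

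We exploit the familiar fact that a GHZ state is not determined by its proper marginals; see~\cite{WL08}. For $k\ge1$, let ring $k$ consist of $2^k$ qubits with labels $j2^{-k}$. Let $\omega_0$ be the product over all rings of the states $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. Its GNS representation $\pi_0$ is a reference representation by Remark~\ref{rem:product} and Lemma~\ref{lem:arcs}.

\begin{prop}[Theorem~\ref{D}(i)]\label{prop:ghz}
The Type~I condition fails for $\pi_0$.
\end{prop}

\begin{proof}
Let $\varphi$ be the product state in which each ring is in the equal mixture of $|0\cdots0\rangle$ and $|1\cdots1\rangle$. An arc $I$ contains a label from all but finitely many rings. Thus $\varphi$ and $\omega_0$ agree on $Y_I^c$ after removing finitely many sites. By Lemmas~\ref{lem:normal}(i) and~\ref{lem:arcs}, the GNS representation of $\varphi$ satisfies $\ssc(\pi_0)$. Its commutant is the infinite tensor product of copies of $M_2(\mathbb{C})$ with respect to the trace, which is a $\mathrm{II}_1$ factor.
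\end{proof}

\begin{rem}
Here a sector as in Theorem~\ref{thm:stack}(ii) can be written down. In the stack of two copies, put each pair of rings in the state $\frac12\sum_{a,b\in\{0,1\}}(-1)^{ab}|a\cdots a\rangle|b\cdots b\rangle$. The resulting pure state agrees with $\omega_0\stack\omega_0$ on each $Y_I^c$ up to finitely many sites, and its restriction to a layer is $\varphi$.

The example also shows that the decomposition in Theorem~\ref{thm:typeI} must be chosen with care. If $\varphi$ is decomposed into computational basis states, none of the components satisfies $\ssc(\pi_0)$.
\end{rem}

\subsection{A tree of W states}\label{sec:tree}

Consider the rooted tree in which a vertex $v$ of depth $|v|=k$ has $2k+1$ children. Let $K_v$ consist of $v$ and its children, so that $|K_v|$ is even. To $v$ we attach
\begin{itemize}
\item a \emph{register} of $6(k+1)$ qubits with labels $j/(6(k+1))$;
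\item a \emph{pair} of qubits $v^0,v^1$ with labels $0$ and $1/2$.
\end{itemize}
A register qubit in the state $|1\rangle$ is called a particle. We write $|\varnothing\rangle$ for the state without particles, and $|W\rangle$ for the uniform superposition of the one-particle states.

For a set $S$ of vertices, let $\phi_S$ be the product state with the registers of $S$ in $|\varnothing\rangle$, the other registers in $|W\rangle$, and all pairs in $(|00\rangle+|11\rangle)/\sqrt2$. Call $S$ \emph{even} if $|S\cap K_v|$ is even for every $v$. The empty set is even, and so is every infinite ray $s=(s_0,s_1,\dots)$ starting at the root.

Put $I_+=[0,1/2)$ and $I_-=[1/2,1)$. Let $V_v$ be the product of the CNOT gates with target $v^0$ whose controls are the register qubits of $K_v$ with label in $I_+$. The $V_v$ commute, and each qubit is involved in finitely many of them. Conjugation by their formal product therefore defines an automorphism $\alpha$ with $\alpha^2=\mathrm{id}$. Let $\tau$ be the GNS representation of $\phi_\emptyset$, and set
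\[
\omega_0=\phi_\emptyset\circ\alpha,\qquad\pi_0=\tau\circ\alpha .
\]

\begin{lem}\label{lem:factor}
For each arc $I$ there is an automorphism $\alpha_I$, preserving $\A(Y_I)$ and $\A(Y_I^c)$, such that $\phi_S\circ\alpha=\phi_S\circ\alpha_I$ for all even $S$. Consequently $\pi_0$ satisfies the hypothesis of Lemma~\ref{lem:arcs}.
\end{lem}

\begin{proof}
Two modifications of $V_v$ leave its action on the GNS vector of $\phi_S$ unchanged. First, the target of any gate may be moved to $v^1$, because flipping either qubit of the pair has the same effect. Second, we may use the controls in $I_-$ instead of those in $I_+$, because $K_v$ contains an even number of particles. All the gates involved commute, so these modifications do not change $\phi_S\circ\alpha$.

If $I$ contains exactly one of $0$ and $1/2$, give each gate the target that lies on the same side as its control. Otherwise one of the arcs $I,I^c$ contains both points. It then contains $I_+$ or $I_-$, and we use the controls in that half. In both cases no gate connects $Y_I$ with $Y_I^c$, and this defines $\alpha_I$. Since $\pi_0\cong\tau\circ\alpha_I$, duality for $Y_I$ follows from Remark~\ref{rem:product}.
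\end{proof}

\begin{prop}\label{prop:trivial}
Every irreducible $\rho$ satisfying $\ssc(\pi_0)$ is equivalent to $\pi_0$.
\end{prop}

\begin{proof}
We start with an observation. Let $(e_j)$ be commuting local projections in a fixed $\A(Y_I^c)$, with $\omega_0(e_j)=1$ and with each site in the support of only finitely many. Then
\begin{equation}\label{eq:tail}
\prod_{j\ge n}\rho(e_j)\uparrow\id\qquad(n\to\infty).
\end{equation}
For $\pi_0$ this holds because the product eventually fixes each local excitation of the GNS vector. It passes to $\rho$ by normality on $Y_I^c$. Put $\rho'=\rho\circ\alpha$.

\emph{Step 1: distant registers are in the span of $|\varnothing\rangle$ and $|W\rangle$.} Divide $I_-$ into three arcs $I_1,I_2,I_3$ of equal length. Let $\Pi_{v,j}$ be the support projection of the marginal of $|W\rangle$ on the qubits of register $v$ outside $I_j$. On those qubits it projects onto the span of the empty state and the uniform one-particle state.

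Any two qubits lie outside some $I_j$. A vector in all three ranges therefore has at most one particle, and all its one-particle amplitudes are equal. So the projection $\Pi_v$ onto the intersection of the ranges has range $\operatorname{span}\{|\varnothing\rangle,|W\rangle\}$.

Put $T_v=\Pi_{v,1}\Pi_{v,2}\Pi_{v,3}$. In each of the four blocks $I_+,I_1,I_2,I_3$ take the span of the empty state and the uniform one-particle state. The tensor product of these spaces has dimension $16$. It reduces the $\Pi_{v,j}$, their matrices on it do not depend on $v$, and $T_v$ vanishes on its orthogonal complement. In finite dimensions, a product of projections is a strict contraction on the orthogonal complement of their common range. Hence $\|T_v-\Pi_v\|=c$ for a constant $c<1$.

For a finite set $F$ of vertices, let $T_F,\Pi_F,\Pi_{F,j}$ denote the products over $v\in F$. Each $T_v$ is the direct sum of the identity on the range of $\Pi_v$ and an operator of norm $c$. Thus $\|T_F-\Pi_F\|\le c$, and for every vector $\eta$,
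\[
(1-c)\|\rho'(\id-\Pi_F)\eta\|\le\|\rho'(\id-T_F)\eta\|\le\sum_{j=1}^3\|\rho'(\id-\Pi_{F,j})\eta\| .
\]
The gates of $\alpha$ involve only labels in $I_+$, so~\eqref{eq:tail} applies to $(\alpha(\Pi_{v,j}))_v$ for each $j$. We conclude that $\prod_{|v|\ge n}\rho'(\Pi_v)\uparrow\id$.

\emph{Step 2: the remaining constraints.} Let $B_v$ project onto the given state of the pair $v$. Then~\eqref{eq:tail} applies to $(\alpha(B_v))_v$. It also applies to the projections $|0\rangle\langle0|$ of the spectators with label in $I_+$, and to those with label in $I_-$.

Let $N_u$ be the particle number of register $u$, and put
\[
z_u=-(-1)^{N_u},\qquad C_v=\prod_{u\in K_v}z_u .
\]
Then $\alpha(C_v)=C_v$ and $\omega_0(C_v)=1$. Write $C_v=C_v^+C_v^-$, where $C_v^+=\alpha(Z_{v^0}Z_{v^1})$ and $Z$ is the diagonal Pauli matrix. Explicitly, $C_v^\pm$ is $Z_{v^0}Z_{v^1}$ times the parity of the number of particles of $K_v$ in $I_\pm$. Both operators are diagonal, have expectation one in $\omega_0$, and involve only labels in the closure of $I_\pm$. So~\eqref{eq:tail} applies to $((\id+C_v^\pm)/2)_v$, and its conclusion holds for $((\id+C_v)/2)_v$ as well.

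The projections $\Pi_v$, $B_v$, $(\id+C_v)/2$ and the spectator projections all commute. Let $\Theta_n$ be the product of their images under $\rho'$, over $|v|\ge n$ and over the spectators at distance at least $n$ from the origin. We have shown that $\Theta_n\uparrow\id$.

\emph{Step 3: empty registers are visible at infinity.} For $m\ge|u|$, let $z_u^{(m)}$ be the product of the $z_v$ over the descendants $v$ of $u$ of depth $m$, with $z_u^{(|u|)}=z_u$. Then $z_u^{(m)}z_u^{(m+1)}$ is a product of operators $C_v$ with $|v|=m$. On the range of $\Theta_n$, the operator $\rho'(z_u^{(m)})$ is therefore independent of $m\ge\max(n,|u|)$. It follows that $\rho'(z_u^{(m)})$ converges strongly. The limit commutes with all local observables, so it is a scalar $c_u$.

Fix $n$ and a unit vector $\eta$ in the range of $\Theta_n$, and let $\psi=\langle\eta,\rho'(\cdot)\eta\rangle$. For $|u|\ge n$ we have $\rho'(z_u)\eta=c_u\eta$. Thus register $u$ is in the state $|W\rangle$ if $c_u=1$, and in $|\varnothing\rangle$ if $c_u=-1$. Outside a finite set, $\psi$ agrees with $\phi_S$, where $S=\{u:|u|\ge n,\ c_u=-1\}$.

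Let $r_u$ project onto the states with no particle of register $u$ in $I_+$. Then $\tau(r_u)\to\frac12\id$ weakly as $|u|\to\infty$. Since $\rho'$ is $\tau$-normal on $Y_{I_+}$, also $\psi(r_u)\to\frac12$. But $\psi(r_u)=1$ for $u\in S$, so $S$ is finite. Lemma~\ref{lem:normal}(i) now gives $\rho'\cong\tau$, that is, $\rho\cong\pi_0$.
\end{proof}

Emptying the registers along a fixed ray is thus incompatible with the superselection criterion. Emptying them along a \emph{random} ray is compatible with it. The proof is the second moment argument used to hide a trail in a random scenery~\cite{ACHZ,BP13}, and is also akin to the convex split lemma of~\cite{ADJ}.

Let $ds$ be the uniform probability measure on rays. Two independent rays agree at depth $m$ with probability $\prod_{k<m}(2k+1)^{-1}\le1/m!$. Define
\[
\varphi=\int\phi_s\circ\alpha\,ds,\qquad\widetilde\varphi=\int(\phi_s\circ\alpha)\stack(\phi_s\circ\alpha)\,ds,
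\]
and let $\sigma,\widetilde\sigma$ be their GNS representations.

\begin{prop}\label{prop:diffuse}
The representation $\sigma$ satisfies $\ssc(\pi_0)$ and is disjoint from $\pi_0$. The representation $\widetilde\sigma$ satisfies $\ssc(\pi_0\stack\pi_0)$ and is not contained in any product $\sigma_1\stack\sigma_2$.
\end{prop}

\begin{proof}
Fix an arc $I$. Let $\beta_k$ be the fraction of the labels of a register of depth $k$ that lie in $I$. There are $\beta>0$ and $k_0$ with $\beta_k\ge\beta$ for $k\ge k_0$. Let $Y$ be $Y_I^c$ with the registers of depth less than $k_0$ removed. By Lemmas~\ref{lem:normal}(i), \ref{lem:arcs} and~\ref{lem:factor}, the criterion for $\sigma$ follows once we show that $\int\phi_s\,ds$ is $\tau$-normal on $Y$.

Let $q_v$ project onto the states with no particle of register $v$ outside $I$. For an operator $a$ on the qubits of that register outside $I$,
\[
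\langle W|q_va|W\rangle=\beta_{|v|}\langle\varnothing|a|\varnothing\rangle .
\]
Put $h_n=\int\prod_{k=k_0}^n\beta_k^{-1}q_{s_k}\,ds$. For local $a\in\A(Y)$ and all large $n$ we then have $\int\phi_s(a)\,ds=\phi_\emptyset(h_na)$. The $q_v$ are independent in the state $\phi_\emptyset$, with means $\beta_{|v|}$. Sorting pairs of rays by their last common depth $m$ gives
\[
\phi_\emptyset(h_n^2)=\iint\prod_{\substack{k_0\le k\le n\\ s_k=s_k'}}\beta_k^{-1}\,ds\,ds'\le\sum_{m\ge0}\frac{\beta^{-m-1}}{m!}<\infty .
\]
If $\Phi$ is the GNS vector of $\phi_\emptyset$, the vectors $\tau(h_n)\Phi$ therefore have a weak cluster point $\zeta$. On $\A(Y)$ we get $\int\phi_s\,ds=\langle\zeta,\tau(\cdot)\Phi\rangle$, as required. The same computation with $q_v\otimes q_v$ and $\beta_k^2$ proves the criterion for $\widetilde\sigma$.

Let $D_k$ project onto the states in which no register of depth $k$ is empty. Then $\omega_0(D_k)=1$ and $\varphi(D_k)=0$. Each local observable commutes with $D_k$ for large $k$, so $\pi_0(D_k)\to\id$ and $\sigma(D_k)\to0$ strongly. Hence $\sigma$ and $\pi_0$ are disjoint.

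Suppose that $\widetilde\sigma$ is contained in $\sigma_1\stack\sigma_2$. Then $\widetilde\varphi$ is a normal state on $\sigma_1(\A)''\vN\sigma_2(\A)''$ with both marginals equal to $\varphi$. It takes the value one on the product of the central supports of its marginals, so it is $\sigma\stack\sigma$-normal. Let $D_k'$ project onto the states in which the same registers of depth $k$ are empty in both layers. Since $(\varphi\stack\varphi)(D_k')\le1/k!$, we have $(\sigma\stack\sigma)(D_k')\to0$ strongly, as above. This contradicts $\widetilde\varphi(D_k')=1$.
\end{proof}

Propositions~\ref{prop:trivial} and~\ref{prop:diffuse} prove Theorem~\ref{D}(ii).

\begin{rem}
In a direct integral of representations equivalent to $\pi_0$, the projections $D_k$ tend to $\id$. Hence $\sigma$ is not a direct integral of irreducible representations satisfying $\ssc(\pi_0)$, and the restriction to factor representations in Theorem~\ref{B} cannot be removed.
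\end{rem}

\begin{thebibliography}{LLN$^+$26}

\bibitem[ACHZ08]{ACHZ} E.~Arias-Castro, E.~J. Cand\`es, H.~Helgason, O.~Zeitouni, \emph{Searching for a trail of evidence in a maze}, Ann. Statist. 36 (2008).

\bibitem[ADJ17]{ADJ} A.~Anshu, V.~K. Devabathini, R.~Jain, \emph{Quantum communication using coherent rejection sampling}, Phys. Rev. Lett. 119 (2017).

\bibitem[BF82]{BF82} D.~Buchholz, K.~Fredenhagen, \emph{Locality and the structure of particle states}, Comm. Math. Phys. 84 (1982).

\bibitem[BGNW25]{BGNW} S.~Bachmann, A.~Getz, P.~Naaijkens, N.~Wray, \emph{Stacking and the triviality of invertible phases}, arXiv:2511.08382.

\bibitem[BP12]{BP13} N.~Berger, Y.~Peres, \emph{Detecting the trail of a random walker in a random scenery}, arXiv:1210.0314.

\bibitem[Con76]{Con76} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem[EW76]{EW76} G.~A. Elliott, E.~J. Woods, \emph{The equivalence of various definitions for a properly infinite von Neumann algebra to be approximately finite dimensional}, Proc. Amer. Math. Soc. 60 (1976).

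\bibitem[FIT26]{FIT} A.~Fern\'andez Quero, A.~Ioana, H.~Tan, \emph{A class of $\mathrm{II}_1$ factors without non-trivial crossed product decompositions}, arXiv:2606.31929.

\bibitem[Gui64]{Gui64} A.~Guichardet, \emph{Caract\`eres et repr\'esentations des produits tensoriels de $\mathrm{C}^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. 81 (1964).

\bibitem[Haa87]{Haa87} U.~Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$}, Acta Math. 158 (1987).

\bibitem[HOW07]{HOW} M.~Horodecki, J.~Oppenheim, A.~Winter, \emph{Quantum state merging and negative information}, Comm. Math. Phys. 269 (2007).

\bibitem[Kit06]{Kit06} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics 321 (2006).

\bibitem[KLM01]{KLM01} Y.~Kawahigashi, R.~Longo, M.~M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Comm. Math. Phys. 219 (2001).

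\bibitem[Kri76]{Kri76} W.~Krieger, \emph{On ergodic flows and the isomorphism of factors}, Math. Ann. 223 (1976).

\bibitem[LLN$^+$26]{AHD} R.~Liu, L.~van Luijk, P.~Naaijkens, Y.~Ogata, A.~Stottmeister, D.~Wallick, H.~Wilming, \emph{Approximate Haag duality is almost exact}, arXiv:2612.03617.

\bibitem[Naa11]{Naa11} P.~Naaijkens, \emph{Localized endomorphisms in Kitaev's toric code on the plane}, Rev. Math. Phys. 23 (2011).

\bibitem[Oga22]{Oga22} Y.~Ogata, \emph{A derivation of braided $\mathrm{C}^*$-tensor categories from gapped ground states satisfying the approximate Haag duality}, J. Math. Phys. 63 (2022).

\bibitem[Pop18]{Pop18} S.~Popa, \emph{Coarse decomposition of $\mathrm{II}_1$ factors}, arXiv:1811.11016.

\bibitem[Sil80]{Sil80} J.~H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations}, Ann. Math. Logic 18 (1980).

\bibitem[Tak02]{Tak} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 2002.

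\bibitem[TW73]{TW73} M.~Takesaki, M.~Winnink, \emph{Local normality in quantum statistical mechanics}, Comm. Math. Phys. 30 (1973).

\bibitem[Witt26]{Witt} \emph{Witt group of two-dimensional lattice systems}, preprint, arXiv:2612.36661.

\bibitem[WL08]{WL08} S.~N. Walck, D.~W. Lyons, \emph{Only $n$-qubit Greenberger--Horne--Zeilinger states are undetermined by their reduced density matrices}, Phys. Rev. Lett. 100 (2008).

\bibitem[ZZHE93]{ZZHE} M.~\.Zukowski, A.~Zeilinger, M.~A. Horne, A.~K. Ekert, \emph{``Event-ready-detectors'' Bell experiment via entanglement swapping}, Phys. Rev. Lett. 71 (1993).

\end{thebibliography}

\end{document}
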